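\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L_\beta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J_1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\e}{\mathrm e}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\rhoinv}{\rho_{\beta^*,\cS}}
\newcommand{\as}[1]{\|#1\|_{\mathrm{as}}}

\begin{document}
\title{An elementary proof of mixing for the one-atom maser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} A cavity mode crossed by a beam of thermal two-level atoms relaxes in trace norm to a Gibbs state, from any initial state, provided the temperature is positive and there is no Rabi resonance. This is a theorem of Bruneau. We give a short proof which rests on the triangle inequality and a three-line lemma on real sequences. We also obtain his theorem on arbitrarily slow mixing from an explicit diagonal initial state.

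\section{Introduction}

In a repeated interaction system, a small quantum system meets a sequence of independent and identical probes, one at a time. Its state evolves by iteration of a single map on the trace class operators, and return to equilibrium is the convergence of these iterates. In finite dimension this is decided by the eigenvalues of a matrix. In infinite dimension it can be much harder, especially when there is no spectral gap.

The one-atom maser is an example of the second kind. The small system is a mode of the electromagnetic field in a cavity, and the probes are two-level atoms at thermal equilibrium. Bruneau and Pillet \cite{BP} proved that in the non-resonant case the field relaxes in the ergodic mean. Bruneau \cite{Br} removed the time average and showed that the relaxation can be arbitrarily slow. His convergence proof transfers the dual map to the Hilbert-Schmidt class and locates the essential spectrum by compact perturbation. It then excludes peripheral eigenvalues by a non-commutative Perron-Frobenius theorem, and concludes with a consequence of the Katznelson-Tzafriri theorem.

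Related results have been obtained by operator-algebraic methods. For quantum birth and death chains generalizing the maser, irreducibility and weak mixing are studied in \cite{BGK} and asymptotic completeness in \cite{GHK}. The structure theory of channels with a faithful invariant state is developed in \cite{CJ}. The study of the maser's quantum trajectories in \cite{BBP} exploits the recurrence of the underlying classical birth and death chain, and takes Bruneau's theorem as an input.

In this note we prove both theorems of \cite{Br} directly from the Hamiltonian. We apply the triangle inequality for the seminorm $X\mapsto\lim_n\|\cL^n(X)\|_1$ to the formula for one step of the dynamics $\cL$. For coherences and for differences of populations alike, this gives a three-term inequality whose only bounded non-negative solution is zero. No spectral theory, compactness or ergodic theorem is involved, not even the convergence theorem for classical Markov chains.

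The separate ingredients are known. The seminorm is a standard device in the stability theory of operator semigroups, see e.g.\ \cite{LV}. Lemma \ref{lem:max} is a form of the usual recurrence computation for birth and death chains. Identity (\ref{eq:grad}) is an instance of the intertwining of such a chain with its discrete gradient, see e.g.\ \cite{ChJ}. Treating each diagonal of the density matrix separately goes back to \cite{BP,Br}. We have not found their combination in the literature.

Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the two theorems. They are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Description of the model}\label{sec:model}

\subsection{The Jaynes-Cummings Hamiltonian}

The field has Hilbert space $\cH_\cS=\ell^2(\mathbb N)$, with Fock basis $(|k\ket)_{k\geq0}$ and annihilation operator $a|k\ket=\sqrt k\,|k-1\ket$. An atom has Hilbert space $\cH_\cE=\mathbb C^2$, with ground state $|-\ket$, excited state $|+\ket$ and lowering operator $b=|-\ket\bra+|$. Given $\omega,\omega_0>0$ and a real coupling constant $\lambda\neq0$, the Hamiltonian of the pair is
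\[
H=\omega\,a^*a\otimes 1+\omega_0\,1\otimes b^*b+\frac\lambda2\,(a^*\otimes b+a\otimes b^*).
\]
We fix an interaction time $\tau>0$ and put $U=\e^{-i\tau H}$ and $\Delta=\omega_0-\omega$.

One has $H|0,-\ket=0$. For $k\geq1$ the plane with basis $|k,-\ket$, $|k-1,+\ket$ is invariant, and there
\[
H=\omega k+\frac\Delta2+\frac12M_k,\qquad
M_k=\begin{pmatrix}-\Delta&\lambda\sqrt k\\ \lambda\sqrt k&\Delta\end{pmatrix}.
\]
Since $M_k^2=\nu_k^2$ with $\nu_k=\sqrt{\lambda^2k+\Delta^2}$, on this plane $U$ is a phase times $\cos(\tau\nu_k/2)-i\nu_k^{-1}\sin(\tau\nu_k/2)M_k$. Hence
\begin{equation}\label{eq:U}
U|k,-\ket=u_k|k,-\ket+v_k|k-1,+\ket,\qquad
U|k-1,+\ket=u_k'|k-1,+\ket+v_k|k,-\ket,
\end{equation}
where
\[
|v_k|=s_k:=\frac{|\lambda|\sqrt k}{\nu_k}\,\Big|\sin\frac{\tau\nu_k}2\Big|,\qquad
|u_k|=|u_k'|=c_k:=\sqrt{1-s_k^2}.
\]
The first formula in (\ref{eq:U}) also holds for $k=0$, with $u_0=c_0=1$ and $v_0=s_0=0$.

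\subsection{The one-atom maser model}

The atoms arrive in the thermal state at inverse temperature $\beta>0$,
\[
\rho_{\beta,\cE}=p\,|-\ket\bra-|+q\,|+\ket\bra+|,\qquad p+q=1,\qquad q/p=\e^{-\beta\omega_0}<1 .
\]
Let $\cJ$ be the space of trace class operators on $\cH_\cS$, with norm $\|\cdot\|_1$. A state is a positive element of $\cJ$ with trace $1$. After $n$ atoms have passed, an initial state $\rho$ has become $\cL^n(\rho)$, where
\[
\cL(X)=\tr_{\cH_\cE}\big[U(X\otimes\rho_{\beta,\cE})U^*\big].
\]
This map commutes with taking adjoints. It is a contraction of $\cJ$, because a partial trace does not increase the trace norm.

Write $E_{j,k}=|j\ket\bra k|$, with $E_{j,k}=0$ if an index equals $-1$. By (\ref{eq:U}), for all $j,k\geq0$,
\begin{equation}\label{eq:L}
\begin{split}
\cL(E_{j,k})={}&p\,\big(u_j\overline{u_k}\,E_{j,k}+v_j\overline{v_k}\,E_{j-1,k-1}\big)\\
&+q\,\big(u'_{j+1}\overline{u'_{k+1}}\,E_{j,k}+v_{j+1}\overline{v_{k+1}}\,E_{j+1,k+1}\big).
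\end{split}
\end{equation}

\section{Mixing properties of $\cL$}\label{sec:results}

\subsection{Rabi resonances and mixing}

Following \cite{BP}, an integer $k\geq1$ is a Rabi resonance if $\tau\nu_k$ is a multiple of $2\pi$, and the system is non-resonant if there is no such integer. Thus non-resonance means
\[
s_k>0\qquad\text{for all }k\geq1 .
\]
The Gibbs state of the field at inverse temperature $\beta^*=\beta\omega_0/\omega$ is
\[
\rhoinv=\frac{\e^{-\beta\omega_0a^*a}}{\tr\,\e^{-\beta\omega_0a^*a}}=\sum_{k\geq0}\pi_kE_{k,k},\qquad
\pi_k=\Big(1-\frac qp\Big)\Big(\frac qp\Big)^k .
\]
The main theorem of \cite{Br} is the following.

\begin{theorem}\label{thm:mixing}
If the system is non-resonant and $\beta>0$, then every state $\rho$ satisfies
\[
\lim_{n\to\infty}\big\|\cL^n(\rho)-\rhoinv\big\|_1=0 .
\]
In particular $\rhoinv$ is the only invariant state, and it is mixing.
\end{theorem}

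\subsection{Arbitrarily slow mixing}

\begin{theorem}\label{thm:slow}
Under the same hypotheses, let $(\epsilon_n)_{n\geq0}$ be positive numbers tending to $0$. There are a diagonal state $\rho$ and a constant $C>0$ such that, with $A=|0\ket\bra0|$,
\[
\tr(\rhoinv A)-\tr\big(\cL^n(\rho)A\big)\geq C\epsilon_n\qquad\text{for all }n\geq0 .
\]
\end{theorem}

This contains the second theorem of \cite{Br}, in which the observable may depend on $(\epsilon_n)$ and the state need not be diagonal. For diagonal states the bound is obtained there along a subsequence.

\begin{remark}
The proofs use only (\ref{eq:L}), the moduli of its coefficients, and the conditions $s_0=0$ and $s_k>0$ for $k\geq1$. Suppose there is exactly one resonance $m$. After the relabelling $k\mapsto k-m$, the restriction of $\cL$ to operators on $\ell^2(\{m,m+1,\dots\})$ has the same form. Both theorems therefore hold in this sector, with its normalized Gibbs state and with $A=|m\ket\bra m|$.
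\end{remark}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:proof1}

\subsection{Strategy of the proof}

Since $\cL$ is a contraction, the limit
\[
\as{X}:=\lim_{n\to\infty}\|\cL^n(X)\|_1
\]
exists for every $X\in\cJ$. It is a seminorm, and
\[
\as{\cL(X)}=\as{X}=\as{X^*}\leq\|X\|_1 .
\]
We show that it vanishes on operators of trace zero, by applying the next lemma twice.

\begin{lemma}\label{lem:max}
Let $(x_k)_{k\geq-1}$ be bounded and non-negative, with $x_{-1}=0$. Suppose that, for some numbers $0<w_k\leq1$,
\begin{equation}\label{eq:max}
p\,w_k(x_k-x_{k-1})\leq q\,w_{k+1}(x_{k+1}-x_k)\qquad\text{for all }k\geq0 .
\end{equation}
Then $x_k=0$ for all $k$.
\end{lemma}

\begin{proof}
The number $M=\sup_{k\geq0}w_k(x_k-x_{k-1})$ is finite, and (\ref{eq:max}) gives $pM\leq qM$. As $p>q$, we get $M\leq0$. The sequence is thus non-increasing, so $0\leq x_k\leq x_{-1}=0$.
\end{proof}

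\subsection{Off-diagonal elements}\label{ssec:off}

Fix $d\geq1$ and let
\[
x_k=\as{E_{k,k+d}}\leq1,\qquad w_k=1-c_kc_{k+d}.
\]
Non-resonance gives $c_{k+d}<1$, so $0<w_k\leq1$ for $k\geq0$. Also $s_ks_{k+d}\leq w_k$, because $(c_k,s_k)$ and $(c_{k+d},s_{k+d})$ are unit vectors. Taking the seminorm of (\ref{eq:L}), we find
\[
x_k\leq p\,\big((1-w_k)x_k+w_kx_{k-1}\big)+q\,\big((1-w_{k+1})x_k+w_{k+1}x_{k+1}\big).
\]
Since $p+q=1$, this is (\ref{eq:max}). By Lemma \ref{lem:max}, and by taking adjoints,
\begin{equation}\label{eq:offzero}
\as{E_{j,k}}=0\qquad\text{for all }j\neq k .
\end{equation}

\subsection{Diagonal elements}\label{ssec:diag}

Let $G_k=s_{k+1}^2(E_{k+1,k+1}-E_{k,k})$ for $k\geq-1$, so that $G_{-1}=0$. For $j=k$, formula (\ref{eq:L}) reads
\begin{equation}\label{eq:pop}
\cL(E_{k,k})=E_{k,k}-p\,G_{k-1}+q\,G_k .
\end{equation}
Subtracting this from the same formula at $k+1$ and multiplying by $s_{k+1}^2$ gives
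\begin{equation}\label{eq:grad}
\cL(G_k)=(1-s_{k+1}^2)\,G_k+s_{k+1}^2\,(p\,G_{k-1}+q\,G_{k+1}),\qquad k\geq0 .
\end{equation}
Now let $x_k=\as{G_k}\leq2$. Taking the seminorm of (\ref{eq:grad}) and using $s_{k+1}>0$, we get $x_k\leq p\,x_{k-1}+q\,x_{k+1}$. This is (\ref{eq:max}) with $w_k=1$. By Lemma \ref{lem:max},
\begin{equation}\label{eq:diagzero}
\as{E_{k+1,k+1}-E_{k,k}}=0\qquad\text{for all }k\geq0 .
\end{equation}

\subsection{End of the proof}

By (\ref{eq:offzero}) and (\ref{eq:diagzero}), the equality $\as{X-\tr(X)E_{0,0}}=0$ holds for every $X=E_{j,k}$. These operators span a dense subspace of $\cJ$ and the seminorm is continuous, so it holds for all $X\in\cJ$. The state $\rhoinv$ is invariant, since (\ref{eq:pop}) gives
\[
\cL(\rhoinv)-\rhoinv=\sum_{k\geq0}(q\,\pi_k-p\,\pi_{k+1})\,G_k=0 .
\]
For any state $\rho$ the operator $\rho-\rhoinv$ has trace zero, and therefore
\[
\lim_{n\to\infty}\big\|\cL^n(\rho)-\rhoinv\big\|_1=\as{\rho-\rhoinv}=0 . \tag*{$\square$}
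\]

\section{Proof of Theorem \ref{thm:slow}}\label{sec:proof2}

Let $h_n(k)=\bra0|\cL^n(E_{k,k})|0\ket$. This function has three properties.
\begin{enumerate}
\item $h_n(k)=0$ for $k>n$, since by (\ref{eq:pop}) an atom removes at most one photon.
\item $h_n(k+1)\leq h_n(k)$. Indeed, by (\ref{eq:grad}), $\cL^n(G_k)$ is a convex combination of the $G_l$, and $\bra0|G_l|0\ket\leq0$ for every $l$.
\item $\sum_k\pi_kh_n(k)=\pi_0$, by invariance of $\rhoinv$.
\end{enumerate}
Hence $\sum_k\pi_kh_n(k+m)$ is at most $\pi_0$ for every $m\geq1$, and vanishes if $m>n$.

Put $\delta_n=\sup_{l\geq n}\epsilon_l$, which decreases to $0$. The numbers $t_m=(\delta_{m-1}-\delta_m)/\delta_0$, $m\geq1$, are non-negative and sum to $1$. Consider the mixture of shifted Gibbs states
\[
\rho=\sum_{m\geq1}t_m\sum_{k\geq0}\pi_kE_{k+m,k+m}.
\]
For every $n\geq0$,
\[
\tr\big(\cL^n(\rho)A\big)=\sum_{m\geq1}t_m\sum_{k\geq0}\pi_kh_n(k+m)
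\leq\pi_0\sum_{m=1}^nt_m=\pi_0-\frac{\pi_0}{\delta_0}\,\delta_n .
\]
Since $\tr(\rhoinv A)=\pi_0$ and $\delta_n\geq\epsilon_n$, the theorem holds with $C=\pi_0/\delta_0$. \hfill$\square$

\begin{remark}
The question of an upper bound on the relaxation speed is raised in \cite{Br}. The argument of Section \ref{sec:proof1} gives one, which we do not claim to be sharp. Replace $\as{X}$ by the seminorm $S_N(X)=\sum_{n<N}\|\cL^n(X)\|_1$, which satisfies $S_N(X)\leq\|X\|_1+S_N(\cL(X))$. The right side of (\ref{eq:max}) then gains a term $1$ in Section \ref{ssec:off} and a term $2$ in Section \ref{ssec:diag}. The proof of Lemma \ref{lem:max} gives $(p-q)M\leq1$ and $(p-q)M\leq2$ respectively, uniformly in $N$. Using $1-c_lc_{l+d}\geq s_{l+d}^2/2$, we obtain
\[
\sum_{n\geq0}\|\cL^n(E_{k,k+d})\|_1\leq\frac2{p-q}\sum_{l=d}^{k+d}s_l^{-2},\qquad
\sum_{n\geq0}\|\cL^n(G_k)\|_1\leq\frac{2(k+1)}{p-q}.
\]
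Let $\rho$ be a state supported on $\ell^2(\{0,\dots,K\})$, and let $\rho'$ be the normalized restriction of $\rhoinv$ to this space. The off-diagonal entries of $\rho-\rho'$ have moduli summing to at most $K$. Its diagonal part is $\sum_{k<K}f_k\,s_{k+1}^{-2}G_k$ with $|f_k|\leq1$. Since $\|\cL^n(\rho-\rho')\|_1$ is non-increasing in $n$ and $\|\rho'-\rhoinv\|_1=2(q/p)^{K+1}$, it follows that
\[
\big\|\cL^n(\rho)-\rhoinv\big\|_1\leq\frac{4K}{(p-q)(n+1)}\sum_{l=1}^Ks_l^{-2}+2\,\e^{-\beta\omega_0(K+1)} .
\]
\end{remark}

\end{document}
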